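\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\alg}{\texttt{ALG}}
\newcommand{\dmax}{d_{\max}}
\newcommand{\lmax}{\ell_{\max}}
\newcommand{\vmax}{v_{\max}}
\newcommand{\tm}{\operatorname{time}}

\begin{document}
\title{Truth and Regret in Online Scheduling: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A provider sells time on $m$ machines to jobs that arrive online and may misreport their arrival, deadline, length and value. Chawla, Devanur, Kulkarni and Niazadeh showed that any $n$ prompt truthful mechanisms for this problem can be merged into one truthful mechanism with regret $O(m\vmax\sqrt{T\dmax\log n})$ against the best of them. We give a shorter proof. We write a job's allocation as the coordinatewise maximum of two lists: the slots proposed by the mechanism being followed, and the earliest slots still open. Truthfulness then needs no case analysis, and the cost of a switch follows from counting slots at a single moment.

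The original theorem tacitly lets a job use several machines at once. We show that its mechanism can be manipulated if this is forbidden, and we give a truthful replacement for that case, with a regret bound larger by the square root of the maximum job length.
\end{abstract}

\section{Introduction}

We study a scheduler that sells machine time to selfish jobs with deadlines and wants to maximize social welfare. It has several truthful mechanisms at hand, say posted-price mechanisms with different prices, and does not know which will suit the jobs to come. The main theorem of \citet{CDKN17}, henceforth CDKN, says that it can do almost as well as the best of them on every input while remaining truthful.

\emph{This paper gives a short proof of that theorem, with the same regret bound, the same black-box use of the given mechanisms, and truthfulness in all four parameters of a job.}

\paragraph{Earlier work.}
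Online algorithms were combined through expert advice by \citet{BB00}, and more recently by \citet{DM19}, in settings without incentives. \citet{FKLMZ16} learn prices for buyers who can wait, but with unlimited supply. \citet{ELNS20} carry the approach of CDKN to a broad class of stateful pricing problems. Their buyers are myopic, so delayed arrivals are not an issue there. The only proof of the present theorem that we know of is the original one.

\paragraph{Challenges.}
The learning part is standard, and the difficulty lies in changing from one mechanism to another. The new mechanism may propose slots that are no longer available. If we reject the job, it may gain by arriving later. If we move it earlier, it may gain by overstating its deadline. If we move it later, it displaces other jobs, and the displacement can go on indefinitely.

CDKN first analyze one switch. They show that replacement slots only delay a job (their Lemma~3.3) and verify truthfulness in three cases (Lemma~3.4). They then locate the slots where their schedule falls short of the new mechanism's, and show that the two schedules synchronize soon after the first such slot (Lemmas~3.5 and~3.6). Finally they add up the loss (Lemma~3.1) and compose switches by induction (Theorem~3.2).

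\paragraph{Our techniques.}
The mechanism, the principle that no job should finish early, and the reduction to experts with switching costs are all due to CDKN. Our contribution is a description of the mechanism from which its properties can be read off. Let $b_1<\dots<b_l$ be the slots proposed for a job, and let $f_1<\dots<f_l$ be the earliest open slots, \emph{including those that went unused in the past}. We admit the job if $f_l$ meets its deadline, and give it the slots $\max(b_k,f_k)$.

A maximum meets a deadline exactly when both of its arguments do, and this yields truthfulness. Because past slots are counted, a rejection certifies that nearly every slot since the last switch has been used. Applying this to the last rejected job, as in the familiar busy-period arguments of scheduling theory, bounds the loss. We never need to know whether or when the two schedules synchronize. All switches are treated together, even when their timing depends on the reports.

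\paragraph{Slots and time units.}
CDKN define an allocation as a set of time units, but their analysis moves work between individual machine slots, which can place a job on two machines at once. For one machine, or for unit-length jobs, there is no difference. In general their theorem needs the slot reading, since otherwise their mechanism is not truthful (Example~\ref{ex}). We therefore prove the theorem in the slot reading. For the stricter reading we prove a bound that is weaker by a factor of $\sqrt{\lmax}$, where $\lmax$ is the maximum job length.

\paragraph{Outline.}
Section~\ref{sec:model} fixes the model, and Section~\ref{sec:main} contains the entire proof. Section~\ref{sec:strict} and the appendix concern only the stricter reading. We do not revisit the non-clairvoyant extension or the lower bounds of CDKN.

\section{Model and definitions}\label{sec:model}

\subsection{The scheduling problem}

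There are $m$ machines and $T$ time units. A \emph{slot} is a pair (time, machine). Slots are ordered by time and then by machine, and $\tm(s)$ is the time of slot $s$. For convenience the list of slots continues past time $T$.

A job has a \emph{type} $(a,d,l,v)$. Its \emph{window} $[a,d]\subseteq[1,T]$ runs from its arrival to its deadline and satisfies $d\le a+\dmax$, where $\dmax\ge1$. Its length is $l\in\{1,\dots,\lmax\}$ and its value per unit of length is $v\in[0,\vmax]$. The job may report any type with arrival at least $a$, or stay away. Reports are processed in order of reported arrival, with ties broken by a fixed order on the jobs.

A mechanism either rejects a report $(a,d,l,v)$ or \emph{admits} it, assigning it a price $p$ and $l$ slots with times in $[a,d]$. No slot is assigned twice. (If a mechanism names only time units, we number the machines at each time in order of booking.) A job of true type $(a,d,l,v)$ is \emph{served} if it receives at least $l$ slots in its true window. Its utility is $(v-p)\,l$ if it is served and $0$ otherwise.

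\begin{itemize}
\item[] \textbf{Truthfulness:} Whatever the others report, each job maximizes its utility by reporting its true type. As it may stay away, this utility is nonnegative.
\item[] \textbf{Order respecting mechanisms:} The outcome of a report depends only on that report and those processed before it. This includes \emph{prompt} mechanisms, which fix each outcome on arrival.
\end{itemize}

Let $W_t(A)$ be the sum, over the slots that mechanism $A$ assigns at time $t$, of the value $v$ reported by the slot's holder. The \emph{welfare} $W(A)=\sum_t W_t(A)$ is the sum of $vl$ over the admitted jobs. We are given $n\ge2$ deterministic mechanisms $\alg_1,\dots,\alg_n$, called \emph{experts}. The \emph{regret} of a randomized mechanism $M$ is the supremum over instances of $\max_i W(\alg_i)-\mathbf E[W(M)]$.

\subsection{Experts with switching costs}

We use one outside result, the same one that CDKN use. A \emph{switch} of a sequence $i_1,\dots,i_T$ is a time $t\ge2$ with $i_t\ne i_{t-1}$.

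\begin{theorem}[\citealp{KV05}]\label{thm:kv}
Given $n$, $T$ and $R,C>0$, there is an algorithm that picks each $i_t\in[n]$ using only its coins and the rewards before time $t$, such that for all rewards $r_t^{(i)}\in[0,R]$ fixed in advance,
\[
\max_i\sum_{t=1}^T r_t^{(i)}-\mathbf E\Big[\sum_{t=1}^T r_t^{(i_t)}-CL\Big]
=O\Big(\sqrt{R(R+C)\,T\log n}\Big),
\]
where $L$ is the number of switches.
\end{theorem}

\section{The clairvoyant setting}\label{sec:main}

In Section~\ref{sec:switch} we follow an arbitrary sequence of experts truthfully, at a fixed cost per switch. In Section~\ref{sec:reduce} we let Theorem~\ref{thm:kv} choose the sequence.

\subsection{Truthful switching}\label{sec:switch}

\begin{theorem}\label{thm:switch}
Let the experts be order respecting and truthful, and let each $i_t\in[n]$ be a function of the reports that arrive before time $t$. There is an order respecting truthful mechanism $M$ with
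\[
W(M)\ \ge\ \sum_{t=1}^T W_t(\alg_{i_t})-L\,m\vmax(2\dmax+1),
\]
where $L$ is the number of switches. If no expert puts a job on two machines at once, then $2\dmax+1$ can be replaced by $2\dmax$.
\end{theorem}

The last sentence recovers the exact constant of CDKN. The theorem follows from the three lemmas below.

\subsubsection{The switching mechanism}

\begin{definition}\label{def:M}
The mechanism $M$ simulates every expert on all reports. Each slot is \emph{open} or \emph{closed}, and all slots start open. At each time $t$:
\smallskip\hrule
\begin{enumerate}
\item If $t$ is a switch, close all slots with times less than $t+\dmax$.
\item For each arriving report $(t,d,l,v)$ in turn, let $f_1<\dots<f_l$ be the first $l$ open slots. If $\alg_{i_t}$ rejects the report or $\tm(f_l)>d$, reject it. Otherwise let $b_1<\dots<b_l$ be its slots in $\alg_{i_t}$. Admit it at the price set by $\alg_{i_t}$, assign it the slots
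\[
s_k=\max(b_k,f_k),\qquad k=1,\dots,l,
\]
and close these slots.
\end{enumerate}
\hrule
\end{definition}

\paragraph{Design choices.}
A slot does not close merely because its time has passed, so some $f_k$ may lie in the past. Such a slot is never assigned, since $s_k\ge b_k$. A closed slot never reopens. By construction $M$ decides each outcome on arrival, so it is prompt and order respecting.

\begin{lemma}\label{lem:feasible}
The slots $s_1,\dots,s_l$ are distinct, lie in the reported window, and are open when assigned.
\end{lemma}

\begin{proof}
The $s_k$ increase strictly and lie between $b_1$ and $\max(b_l,f_l)$, which gives the first two claims. For the third we maintain an invariant: \emph{every closed slot after the first open slot was assigned by the current expert to an earlier job.} This is vacuous at time $1$. It is also vacuous after a switch at time $t$, since all earlier deadlines are less than $t+\dmax$.

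The expert assigns no slot twice, so by the invariant every $b_k\ge f_1$ is open. Hence $b_k\ge f_k$ implies $b_{k+1}\ge f_{k+1}$. The job therefore receives $f_1,\dots,f_r,b_{r+1},\dots,b_l$ for some $r\ge0$, and all of these are open. Once they are closed, the first $r$ precede every open slot, and the others were assigned by the expert. So the invariant persists.
\end{proof}

\subsubsection{Truthfulness}

\begin{lemma}\label{lem:truth}
The mechanism $M$ is truthful.
\end{lemma}

\begin{proof}
Fix a job of true type $(a,d,l,v)$ and the reports of the others. The truth earns either $0$ or what it earns under an expert, which is nonnegative. So consider a misreport that earns $u>0$, and mark its quantities with primes. It serves the job, so $\tm(s'_l)\le d$, that is,
\[
\tm(b'_l)\le d\qquad\text{and}\qquad\tm(f'_l)\le d.
\]

Until the job reports, $M$ and the sequence $(i_t)$ run as if it did not exist. The misreport enters this run no earlier than the truth would, and slots never reopen, so $f_l\le f'_l$. The run has no switch in $(a,a']$, since such a switch would have closed every slot up to time $a+\dmax\ge d$, including $f'_l$. Thus both reports go to the same expert $B$.

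Because $\tm(b'_l)\le d$, the misreport also serves the job under $B$, at the same price. So under $B$ the truth earns at least $u$, and in particular is admitted. Because $\tm(f_l)\le\tm(f'_l)\le d$, the mechanism $M$ admits it too, at $B$'s price. Hence the truth earns at least $u$ under $M$.
\end{proof}

\subsubsection{Welfare}

\begin{lemma}\label{lem:welfare}
The mechanism $M$ satisfies the welfare bounds of Theorem~\ref{thm:switch}.
\end{lemma}

\begin{proof}
The switches cut time into \emph{phases}. In the first phase $M$ copies its expert and loses nothing: inductively all the $b_k$ are open, so $b_k\ge f_k$.

Fix a later phase, with expert $B$, and shift time so that it begins at time $1$. Call a job admitted by $B$ \emph{lost} if it arrives before the phase, or if it arrives during the phase and $M$ rejects it. Let $X$ be the number of slots at times $\ge1$ that $B$ assigns to lost jobs. Every other slot that $B$ fills during the phase belongs to a job that $M$ admits during the phase. The jobs that $M$ admits during the phase are therefore worth at least $\sum_{t\in\text{phase}}W_t(B)-\vmax X$, and it suffices to bound $X$.

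If all lost jobs arrive before the phase, then $X\le m\dmax$. Otherwise let $(a,d,l,v)$ be the last lost job, and let $Y$ be the total length of the jobs that $M$ admitted before it in this phase. The expert $B$ finishes those jobs and all lost jobs by time $a+\dmax$, so
\[
X+Y\le m(a+\dmax).
\]
When $M$ rejected this job, at most $l-1$ of the $md$ slots at times $1,\dots,d$ were open. At most $m\dmax$ of them were closed at the start of the phase, and at most $Y$ have been closed since, so
\[
md\le(l-1)+m\dmax+Y.
\]
Adding the two inequalities gives
\[
X\le 2m\dmax+(l-1)-m(d-a).
\]
Since $B$ admitted the job, $l\le m(d-a+1)$, and so $X\le m(2\dmax+1)$. If $B$ gave it one machine at a time, then $l\le d-a+1$, and so $X\le2m\dmax$.
\end{proof}

\subsection{Reduction to experts}\label{sec:reduce}

\begin{theorem}[\citealp{CDKN17}]\label{thm:main}
For any $n$ order respecting truthful experts there is a randomized order respecting mechanism that is truthful for every outcome of its coins and has regret $O\big(m\vmax\sqrt{T\dmax\log n}\big)$.
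\end{theorem}

\begin{proof}
Choose $(i_t)$ by Theorem~\ref{thm:kv} with $r_t^{(i)}=W_t(\alg_i)$, $R=m\vmax$ and $C=m\vmax(2\dmax+1)$, and run $M$. The reward $r_t^{(i)}$ is determined by the reports that arrive by time $t$ and does not depend on the coins. So Theorem~\ref{thm:switch} applies to each outcome of the coins. It gives truthfulness and $W(M)\ge\sum_t r_t^{(i_t)}-CL$. Now take expectations and apply Theorem~\ref{thm:kv}.
\end{proof}

\section{One machine at a time}\label{sec:strict}

Suppose now that no mechanism, expert or otherwise, may give a job two slots with the same time. The rule of CDKN keeps those proposed slots that are available and replaces the others with the earliest available ones. Under this restriction it can be manipulated.

\begin{example}\label{ex}
Let $m=2$ and $\dmax=3$, and number time so that a switch to $B$ closes times $1,2,3$. The expert $B$ charges nothing and never uses time $4$. Apart from that, it gives each job the earliest times in its window that have a spare machine, and rejects the job if there are too few. This expert is prompt and truthful.

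The first job has window $[2,5]$ and length $2$. It gets times $2,3$ from $B$ and is moved to times $4,5$. The second has window $[4,5]$ and length $1$, and gets time $5$ in both schedules. The third has window $[4,4]$, length $1$ and positive value. If it is truthful, it is rejected. If it reports deadline $5$, then $B$ proposes time $5$, which is full in the combined schedule. The job is moved to time $4$ and is served for free.
\end{example}

Truthfulness can be restored by repricing the jobs that are moved. The proof is in Appendix~\ref{sec:app}.

\begin{theorem}\label{thm:strict}
When each job may use only one machine at a time, Theorem~\ref{thm:main} holds with regret $O\big(m\vmax\sqrt{T\dmax\lmax\log n}\big)$.
\end{theorem}

For $m=1$ the factor $\lmax$ is unnecessary, by Theorem~\ref{thm:main}. We do not know whether it can be removed for $m\ge2$.

\begin{thebibliography}{9}

\bibitem[Blum and Burch(2000)]{BB00}
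A.~Blum and C.~Burch.
On-line learning and the metrical task system problem.
\emph{Machine Learning}, 39(1):35--58, 2000.

\bibitem[Chawla et~al.(2017)]{CDKN17}
S.~Chawla, N.~Devanur, J.~Kulkarni and R.~Niazadeh.
Truth and regret in online scheduling.
In \emph{ACM Conference on Economics and Computation}, 2017.
Statement numbers refer to arXiv:1703.00484.

\bibitem[Daniely and Mansour(2019)]{DM19}
A.~Daniely and Y.~Mansour.
Competitive ratio versus regret minimization: achieving the best of both worlds.
arXiv:1904.03602, 2019.

\bibitem[Emek et~al.(2020)]{ELNS20}
Y.~Emek, R.~Lavi, R.~Niazadeh and Y.~Shi.
Stateful posted pricing with vanishing regret via dynamic deterministic Markov decision processes.
In \emph{Advances in Neural Information Processing Systems}, 2020. arXiv:2005.01869.

\bibitem[Feldman et~al.(2016)]{FKLMZ16}
M.~Feldman, T.~Koren, R.~Livni, Y.~Mansour and A.~Zohar.
Online pricing with strategic and patient buyers.
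In \emph{Advances in Neural Information Processing Systems}, pages 3864--3872, 2016.

\bibitem[Kalai and Vempala(2005)]{KV05}
A.~Kalai and S.~Vempala.
Efficient algorithms for online decision problems.
\emph{Journal of Computer and System Sciences}, 71(3):291--307, 2005.

\end{thebibliography}

\appendix
\section{Deferred proof for one machine at a time}\label{sec:app}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
In this proof $b_k$ and $s_k$ denote times. A time is \emph{full} if all its slots are closed. Consider a report $(a,d,l,v)$ that goes to expert $B$. Let $P(e,k)\le\vmax$ be the price $B$ would set if the job reported $(a,e,k,\vmax)$ instead, with $P(e,k)=\vmax$ if $B$ would reject that report. Truthfulness of $B$ for the type $(a,e,k,\vmax)$ gives:
\begin{itemize}
\item[$(*)$] If some report by this job, with arrival at least $a$, obtains from $B$ at least $k$ times in $[a,e]$ at price $p$, then $P(e,k)\le p$.
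\end{itemize}

\emph{The mechanism.} Keep step~1 of Definition~\ref{def:M} and replace step~2 as follows. Let $g_1<\dots<g_l$ be the last $l$ non-full times in $[a,d]$, rejecting the report if there are fewer than $l$. Put $\pi=\max_k P(g_k,k)$. Admit the report at price $\pi$ if $B$ admits it and $v\ge\pi$, and reject it otherwise. An admitted job keeps the non-full times among its times $b_1<\dots<b_l$ in $B$. In place of the full ones it receives the latest other non-full times in $[a,d]$, which we call \emph{substitutes}. At each of the resulting times $s_1<\dots<s_l$, assign it one open slot and close that slot.

\emph{Truthfulness.} Suppose the $g_k$ exist. Under $B$ the type $(a,d,l,v)$ earns at least $(v-\pi)l$, since it could report $(a,g_l,l,\vmax)$. Hence $B$ admits it whenever $v>\pi$, and whenever $B$ admits it the price satisfies $p\le\pi$. In particular the truth earns $\max(v-\pi,0)\,l$ under our mechanism.

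Every admitted report satisfies $P(s_k,k)\le\pi$ for all $k$. Indeed, if none of $s_1,\dots,s_k$ is a substitute, then $P(s_k,k)\le p\le\pi$ by $(*)$. Otherwise the job holds every non-full time in $[s_k,d]$, so $s_k=g_k$.

Now let a misreport, marked with primes, serve a job of true type $(a,d,l,v)$. As in Lemma~\ref{lem:truth}, both reports go to the same expert, and the times $s'_1,\dots,s'_l\in[a,d]$ are non-full when the truth would be processed. So the $g_k$ exist and $s'_k\le g_k$. By $(*)$ and the previous paragraph, $P(g_k,k)\le P'(s'_k,k)\le\pi'$ for all $k\le l$. Thus $\pi\le\pi'$, and the misreport does not gain.

\emph{Welfare.} Suppose $B$ admits a job and none of its times $b_k$ is full. Then the $g_k$ exist and $b_k\le g_k$, so $\pi\le p\le v$ by $(*)$, and we admit the job.

Fix a phase that begins at time $1$. Let $c_t$ be the current number of closed slots at time $t$, let $\beta_t$ be the number of slots at time $t$ that $B$ has assigned so far, and put
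\[
\Phi=\sum_{t\ge1}\max(c_t-\beta_t,0).
\]
This starts at $0$ in the first phase and at no more than $m\dmax$ in any other. When $B$ admits a job, each full $b_k$ lowers $\Phi$ by one, the other $b_k$ do not raise it, and each substitute raises it by at most one. So $\Phi$ never increases, and it drops whenever we reject a job that $B$ admits.

Hence there is no such rejection in the first phase, and there are at most $m\dmax$ in any other. In the notation of Lemma~\ref{lem:welfare}, $X\le m\dmax(\lmax+1)$. The proof of Theorem~\ref{thm:main} now applies with $C=m\vmax\dmax(\lmax+1)$.
\end{proof}

\end{document}
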